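\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathbf k}
\newcommand{\uHom}{\underline{Hom}}
\newcommand{\KC}{K^b\mathcal C_A}
\newcommand{\Bcom}{(B\text{-}com)^{red,b}}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathcal T}
\newcommand{\bD}{\overline{\Delta}}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{DG complexes and bar comodules: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction and conventions}

\subsection{Introduction}
Chen \cite{C} showed that the bar complex of the de Rham algebra of a
manifold recovers the nilpotent completion of its fundamental group.
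Comodules over bar complexes have since served as a model for iterated
extensions, for instance in the mixed Tate motives of Bloch and Kriz
\cite{BK}. A second model is given by the twisted complexes of Bondal
and Kapranov \cite{BoK}, a version of which underlies Hanamura's
motives \cite{H}. Terasoma, who calls them DG complexes, proved that
the two models agree \cite[Theorem 6.4]{T}. For any augmented
differential graded algebra $A$, the bounded DG complexes over $A$ and
the bounded comodules over its simplicial bar complex form homotopy
equivalent DG categories. Kimura and Terasoma
\cite[Theorem 3.14]{KT} later gave a relative version.

The proof in \cite{T} has two parts. For objects, the differential of
the coaction is expanded in every bar degree and the terms are
cancelled in groups. For morphisms, both comodules are filtered to
reduce to the trivial comodule, and that case is left as a calculation.
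It amounts to the bar--cobar resolution theorem
(\cite{HMS}, \cite[Lemme 1.3.2.3]{LH}) for the unnormalized cobar
complex, whose usual proof takes a further filtration and a
normalization. One can also approach the second part through Koszul
duality (\cite[Th\'eor\`eme 2.2.2.2]{LH}, \cite[Theorem 6.3]{P}). One
must then show in addition that the complexes of \cite{T} compute
morphisms in the coderived category.

In this paper we prove Terasoma's theorem (Theorem \ref{main}) from the
definitions. For objects, the failure of a coaction to commute with the
differentials is determined by its components with at most one letter.
These components are the two axioms of a DG complex, so one computation
gives both directions of the correspondence. For morphisms, we find a
subcomplex on which the functor is an \emph{isomorphism}, and a formula
which moves every cocycle into that subcomplex. The formula involves
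neither the product nor the differential of $A$, and it applies to all
comodules at once. We therefore need no reduction to trivial comodules,
no normalization theorem, no spectral sequence and no derived category.
The bar--cobar theorem is not used, and comes out as a special case.

The theorem, the functor and the description of a coaction by its
components are due to Terasoma. The tools are also known, and what we
contribute is the way they are combined. The map $\tau$ below is a
twisting cochain in the sense of Brown \cite{Br}. The substitution
$d=d_0+D_\epsilon$ is a change of connection as in \cite{P}; see
\cite{HL} for the setting with many objects. Lemma \ref{words} is a
comodule form of the classical two-term reduction of the Hochschild
complex of a tensor algebra \cite[\S 3.1]{L}, and Rivera
\cite[\S 5]{R} uses a related contraction for cobar constructions.
That a direct sum totalization can be studied with the inner
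differential ignored is the principle behind derived functors of the
second kind \cite{HMS,P}. No result of these papers is used in the
proof.

\subsection{Conventions}
We work with $\mathbf Z$-graded vector spaces over a field $\kk$, with
no condition on dimensions or degrees. The degree of a homogeneous
element or map $x$ is $|x|$, and $\uHom(V,W)$ is the graded space of
homogeneous linear maps. We use the sign rule
$(f\otimes g)(x\otimes y)=(-1)^{|g||x|}f(x)\otimes g(y)$. For a map
between complexes we put $\partial f=df-(-1)^{|f|}fd$. The symbol $e$
has degree $-1$, and $Ve=V\otimes\kk e$. For $g:L\to X\otimes M$ and
$f:M\to Y\otimes N$ we write
$$
f*g=(1_X\otimes f)g:L\to X\otimes Y\otimes N.
$$
This operation is associative.

Throughout, $A$ is an associative unital differential graded algebra
with product $\mu$, differential $d_A$ and augmentation
$\epsilon:A\to\kk$. We put $I=\Ker\epsilon$, so that $A=\kk\oplus I$.
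As in \cite{T}, a DG functor is a \emph{homotopy equivalence} if it is
essentially surjective and is a quasi-isomorphism on each complex of
morphisms.

\section{DG category of DG complexes}

\begin{definition}[$\KC$]
\begin{enumerate}
\item
A \emph{triangular pair} is a graded space
$M=\bigoplus_{i\in\mathbf Z}M_i$, decomposed into graded subspaces of
which finitely many are nonzero, together with a degree one map
$D=D_M:M\to A\otimes M$ such that
$D(M_i)\subset\bigoplus_{j>i}A\otimes M_j$.
\item
The composite of $G:L\to A\otimes M$ and $F:M\to A\otimes N$ is
$F\circ G=(\mu\otimes1)(F*G)$.
\item
A \emph{bounded DG complex} is a triangular pair with a differential
$d_0$ on $M$ such that
\begin{equation}\label{MC}
d_0(M_i)\subset M_i\ \text{ for all }i,\qquad \partial_0D+D\circ D=0.
\end{equation}
Here $\partial_0$ is the operator $\partial$ formed with $d_A$ and $d_0$.
\item
The DG category $\KC$ has the bounded DG complexes as objects. Its
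complex of morphisms from $M$ to $N$ is $\uHom(M,A\otimes N)$ with the
differential
\begin{equation}\label{dK}
dF=\partial_0F+D_N\circ F-(-1)^{|F|}F\circ D_M.
\end{equation}
\end{enumerate}
\end{definition}

In the notation of \cite[\S 2.2]{T}, $M_i=M^ie^{-i}$ and
$D=\sum d^{\#}_{ij}$.

\section{Simplicial and reduced bar complexes}

For integers $\alpha=(\alpha_0<\dots<\alpha_n)$, $n\geq0$, let
$B_\alpha$ be a copy of $(Ae)^{\otimes n}$. It is spanned by the
\emph{words} $[a_1|\cdots|a_n]=a_1e\otimes\dots\otimes a_ne$. We think
of the letter $a_i$ as standing between the indices $\alpha_{i-1}$ and
$\alpha_i$.

\begin{definition}
\begin{enumerate}
\item
The \emph{simplicial bar complex} is $B=\bigoplus_\alpha B_\alpha$. Its
coproduct is
$$
\Delta[a_1|\cdots|a_n]=\sum_{i=0}^n[a_1|\cdots|a_i]\otimes
[a_{i+1}|\cdots|a_n],
$$
where the $i$-th term lies in
$B_{(\alpha_0,\dots,\alpha_i)}\otimes B_{(\alpha_i,\dots,\alpha_n)}$.
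The counit $u$ sends the empty words to $1$ and the other words to $0$.
\item
The degree one map $\tau:B\to A$ is given by $\tau[a]=(-1)^{|a|}a$ on
words with one letter, and is zero on the other words. We put
$\eta=\epsilon\tau$.
\item
With $s_i=|a_1|+\dots+|a_i|-i$, put
$$
b[a_1|\cdots|a_n]=\sum_{i=1}^n(-1)^{s_{i-1}}[\cdots|d_Aa_i|\cdots]
+\sum_{i=1}^{n-1}(-1)^{s_i}[\cdots|a_ia_{i+1}|\cdots],
$$
where the index $\alpha_i$ is deleted in the second sum. The
differential of $B$ is
\begin{equation}\label{dB}
d_B=b+(\eta\otimes1)\Delta-(1\otimes\eta)\Delta.
\end{equation}
\item
The \emph{reduced bar complex} is
$C=B_{red}=\bigoplus_{n\geq0}(Ie)^{\otimes n}$. The maps
$\Delta,u,\tau,b$ are defined on $C$ by the same formulas without
indices, and the differential of $C$ is $b$. The map $\rho:B\to C$
forgets the indices and replaces each letter $a$ by
$\bar a=a-\epsilon(a)$.
\end{enumerate}
\end{definition}

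These are the DG coalgebras of \cite[\S 4.2, \S 5]{T}. Our word
$[a_1|\cdots|a_n]$ is the element
$(-1)^{\sum(i-1)|a_i|}(a_1\otimes\dots\otimes a_n)e^n$ there, and the
last two terms of (\ref{dB}) are the faces deleting $\alpha_0$ and
$\alpha_n$. The map $\rho$ clearly preserves $\Delta$ and $u$. It also
preserves the differentials. Indeed, $b\rho-\rho d_B$ is a coderivation
along $\rho$, so it is determined by its component in $Ie$, and this
vanishes because
$\bar a\,\bar c=\overline{ac}-\epsilon(a)\bar c-\bar a\,\epsilon(c)$.

On both $B$ and $C$ we have
\begin{equation}\label{tw}
d_A\tau+\tau b=\mu(\tau\otimes\tau)\Delta.
\end{equation}
In fact each side sends $[a|c]$ to $(-1)^{|c|+1}ac$ and kills the words
with any other number of letters.

\section{Bar comodules and the DG category $\KC$}

\subsection{Definition of the DG category of comodules}

\begin{definition}[$\Bcom$]
\begin{enumerate}
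\item
A \emph{coaction} on a graded space $M$ is a degree zero map
$\Delta_M:M\to B\otimes M$ such that
$(\Delta\otimes1)\Delta_M=\Delta_M*\Delta_M$ and
$(u\otimes1)\Delta_M=1$. Let $\theta_\alpha$ be its component in
$B_\alpha\otimes M$, and put $p_i=\theta_{(i)}:M\to M$. The coaction is
\emph{bounded} if only finitely many $p_i$ are nonzero.
\item
An object of $\Bcom$ is a complex $(M,d)$ with a bounded coaction which
is a homomorphism of complexes. The induced coaction of $C$ is
$\bD_M=(\rho\otimes1)\Delta_M$.
\item
For objects $M,N$, put $\HH_n=\HH_n(M,N)=\uHom(M,C^{\otimes n}\otimes N)$.
For $f\in\HH_n$ and $1\leq i\leq n$, let $\Delta_if$ be $f$ followed by
the coproduct of the $i$-th factor $C$. We put
$$
\Delta_0f=f*\bD_M,\qquad \Delta_{n+1}f=\bD_N*f,\qquad
d_Hf=\sum_{i=0}^{n+1}(-1)^{n+1-i}\Delta_if.
$$
The commuting differentials $\partial$ and $d_H$ form a double complex.
The complex of morphisms from $M$ to $N$ is
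$$
\HH=\bigoplus_{n\geq0}\HH_n,\qquad
df=(-1)^n\partial f+d_Hf\quad(f\in\HH_n),
$$
where $f\in\HH_n$ has total degree $|f|+n$.
\item
The composite of $g\in\HH_n(L,M)$ and $f\in\HH_m(M,N)$ is
$f\circ g=(-1)^{n|f|}f*g$.
\end{enumerate}
\end{definition}

This is the DG category of \cite[\S 6.1, \S 6.3]{T}, where our
$f\in\HH_n$ is written $(-1)^{n|f|}fe^{-n}$.

\begin{theorem}[Main Theorem, {\cite[Theorem 6.4]{T}}]\label{main}
There is a DG functor $\psi:\Bcom\to\KC$ which is bijective on objects
and is a quasi-isomorphism on each complex of morphisms. In particular,
$\psi$ is a homotopy equivalence.
\end{theorem}

\subsection{The bijection on objects}

For a bounded coaction on $M$ we put
$$
M_i=p_i(M),\qquad D=(\tau\otimes1)\Delta_M,\qquad
D_\epsilon=(\epsilon\otimes1)D=(\eta\otimes1)\Delta_M.
$$

\begin{proposition}\label{objects}
\begin{enumerate}
\item
The assignment $\Delta_M\mapsto(\{M_i\},D)$ is a bijection from bounded
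coactions to triangular pairs.
\item
Fix a bounded coaction on $M$. Let $d$ be a degree one endomorphism of
$M$, and put $d_0=d-D_\epsilon$. Then $(M,d,\Delta_M)$ is an object of
$\Bcom$ if and only if $\psi(M)=(\{M_i\},D,d_0)$ is a bounded DG
complex.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $\alpha$ ends at the index where $\beta$ begins, let
$\alpha\beta$ be their union, so that
$B_{\alpha\beta}=B_\alpha\otimes B_\beta$. In components, the axioms of
a coaction read
$$
\sum_ip_i=1,\qquad
\theta_\beta*\theta_\alpha=
\begin{cases}\theta_{\alpha\beta}&\text{if $\alpha\beta$ is defined,}\\
0&\text{otherwise.}\end{cases}
$$
They say exactly that the $p_i$ are the projections of a direct sum
decomposition, that $\theta_{(i,j)}$ is a map $M_i\to Ae\otimes M_j$
extended by zero, and that
$\theta_\alpha=\theta_{(\alpha_{n-1},\alpha_n)}*\dots*
\theta_{(\alpha_0,\alpha_1)}$. If finitely many $M_i$ are nonzero, then
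finitely many of these products are nonzero, so the maps
$\theta_{(i,j)}$ can be chosen freely. Since $\tau:Ae\to A$ is
bijective, choosing them is the same as choosing $D$.

(2) Put $E=(d_B\otimes1+1\otimes d)\Delta_M-\Delta_Md$. By
coassociativity, the last two terms of (\ref{dB}) contribute
$\Delta_MD_\epsilon-(1\otimes D_\epsilon)\Delta_M$ to $E$. Hence
\begin{equation}\label{E}
E=(b\otimes1+1\otimes d_0)\Delta_M-\Delta_Md_0.
\end{equation}
On the other hand $E=\partial\Delta_M$, where $\partial$ is formed with
$d_B$ and $d$. We apply $\partial$ to
$(\Delta\otimes1)\Delta_M=\Delta_M*\Delta_M$. The Leibniz rule does not
require $d^2=0$, and $\partial\Delta=0$. So the components of $E$
satisfy
\begin{equation}\label{Eab}
E_{\alpha\beta}=E_\beta*\theta_\alpha+\theta_\beta*E_\alpha.
\end{equation}
By induction on the number of letters, $E=0$ if and only if all
$E_{(i)}$ and all $E_{(i,j)}$ vanish.

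The map $b$ produces no empty word, so (\ref{E}) gives
$E_{(i)}=d_0p_i-p_id_0$. These vanish if and only if $d_0$ preserves
each $M_i$. Assume this. By (\ref{Eab}),
$E_{(i,j)}=(1\otimes p_j)E_{(i,j)}p_i$. Thus the $E_{(i,j)}$ occupy
distinct blocks, and they all vanish if and only if
$(\tau\otimes1)E=0$. Since $\tau$ and $d_0$ are odd, (\ref{tw}) and
(\ref{E}) give
\begin{align*}
(\tau\otimes1)E
&=\bigl(\mu(\tau\otimes\tau)\otimes1\bigr)(\Delta_M*\Delta_M)
-(d_A\otimes1+1\otimes d_0)D-Dd_0\\
&=-D\circ D-\partial_0D.
\end{align*}
Therefore $E=0$ is equivalent to (\ref{MC}). Finally,
$$
d^2=(d_0+D_\epsilon)^2=d_0^2+(\epsilon\otimes1)(\partial_0D+D\circ D),
$$
so under (\ref{MC}) the conditions $d^2=0$ and $d_0^2=0$ are equivalent.
\end{proof}

\subsection{The functor $\psi$ on morphisms}

Let $\mu_n:A^{\otimes n}\to A$ be the product, $\mu_0$ being the unit.
We define
$$
\tau_n=(-1)^{n(n-1)/2}\mu_n\tau^{\otimes n}:C^{\otimes n}\to A,\qquad
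\psi(f)=(\tau_n\otimes1)f\quad(f\in\HH_n).
$$

\begin{proposition}\label{functor}
These maps make $\psi:\Bcom\to\KC$ a DG functor.
\end{proposition}

\begin{proof}
The map $\psi$ preserves identities and total degrees. We have
$\tau_{m+n}=(-1)^{mn}\mu(\tau_n\otimes\tau_m)$. Hence, for
$f\in\HH_m(M,N)$ and $g\in\HH_n(L,M)$,
$$
\psi(f)\circ\psi(g)
=(-1)^{n(|f|+m)}\bigl(\mu(\tau_n\otimes\tau_m)\otimes1\bigr)(f*g)
=\psi(f\circ g).
$$

Regard $\bD_M$ as an element of $\HH_1(M,M)$ and put
$\omega_M=\psi(\bD_M)$. Since $\tau\rho=\tau-\eta$, we have
$\omega_M=D-D_\epsilon$. As $d=d_0+D_\epsilon$, the differential
(\ref{dK}) can be written
\begin{equation}\label{dK2}
dF=\partial F+\omega_N\circ F-(-1)^{|F|}F\circ\omega_M,
\end{equation}
where $\partial$ is formed with the differentials of the comodules. On
$C$, the identity (\ref{tw}) reads
$\partial\tau=\mu(\tau\otimes\tau)\Delta$. The Leibniz rule then gives
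$\partial\tau_n=\sum_{i=1}^n(-1)^{n+1-i}\tau_{n+1}\Delta_i$. For
$f\in\HH_n$ and $F=\psi(f)$, this formula and the compatibility with
composites give
\begin{gather*}
\partial F=(-1)^n\psi(\partial f)
+\sum_{i=1}^n(-1)^{n+1-i}\psi(\Delta_if),\\
\omega_N\circ F=\psi(\Delta_{n+1}f),\qquad
-(-1)^{|F|}F\circ\omega_M=(-1)^{n+1}\psi(\Delta_0f).
\end{gather*}
Adding these, we get $d\psi(f)=\psi(df)$.
\end{proof}

The formulas for $\psi$ act only on tensor factors to the left of $M$
and $N$. So $\psi$ also commutes with the shift $M\mapsto Me$.

\subsection{Proof of Theorem \ref{main}}

Fix objects $M,N$ of $\Bcom$. Let $q:C\to Ie$ be the projection to the
words with one letter, and put $Z=\Ker(d_H:\HH_1\to\HH_2)$. The
following lemma uses only the graded coalgebra $C$ and the two
coactions.

\begin{lemma}\label{words}
\begin{enumerate}
\item
The map $Z\to\uHom(M,Ie\otimes N)$, $f\mapsto(q\otimes1)f$, is
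bijective.
\item
There are maps $h:\HH_n\to\HH_{n-1}$ $(n\geq2)$, preserving $|f|$, such
that $d_Hh+hd_H=1$ on $\HH_n$ for all $n\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $f\in\HH_1$, let $f_r$ be its component in
$(Ie)^{\otimes r}\otimes N$. The corresponding component of $\bD_M$ is
the $r$-th $*$-power $\theta_M^r$ of $\theta_M=(q\otimes1)\bD_M$, and
likewise for $N$. Thus $d_Hf=0$ means
\begin{equation}\label{cocycle}
f_{r+s}=f_s*\theta_M^r+\theta_N^s*f_r\qquad(r,s\geq0).
\end{equation}
The case $r=s=0$ gives $f_0=0$, and the case $s=1$ gives by induction
$$
f_m=\sum_{i+j=m-1}\theta_N^j*f_1*\theta_M^i.
$$
Conversely, for any $f_1$ these maps satisfy (\ref{cocycle}), as one
sees by separating the terms with $i\geq r$ from those with $i<r$. They
are the components of a map $M\to C\otimes N$, namely
$\bD_N*f_1*\bD_M$ followed by concatenation of the three words.

(2) We write a dot for concatenation of words, and let $C$ act in this
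way on the first factor of $C\otimes N$. Define degree zero maps
\begin{align*}
\nabla&:C\otimes N\to C\otimes C\otimes N,&
\nabla&=1\otimes\bD_N-\Delta\otimes1,\\
\kappa&:C\otimes C\otimes N\to C\otimes N,&
\kappa(x\otimes w\otimes y)&=x\cdot q(w)\cdot\bD_N(y).
\end{align*}
We claim that
\begin{equation}\label{kappa}
\nabla\kappa+(1\otimes\kappa)(\Delta\otimes1\otimes1)=0,\qquad
\kappa\nabla=\bD_N(u\otimes1)-1.
\end{equation}
The map $\Delta\otimes1$ cuts $x\cdot q(w)\cdot\bD_N(y)$ either to the
left or to the right of the letter $q(w)$. The cuts to the left add up
to $(1\otimes\kappa)(\Delta\otimes1\otimes1)$. By coassociativity, the
cuts to the right add up to $(1\otimes\bD_N)\kappa$. This is the first
identity. Next, a nonempty word has exactly one first letter and
exactly one last letter. Together with the coaction axioms, this gives
\begin{align*}
\kappa(x\otimes\bD_N(y))&=x\cdot\bD_N(y)-x\otimes y,\\
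\kappa(\Delta(x)\otimes y)&=x\cdot\bD_N(y)-u(x)\bD_N(y).
\end{align*}
Their difference is the second identity.

For $f\in\HH_n$, $n\geq2$, put
$$
Uf=(1^{\otimes(n-1)}\otimes u\otimes1_N)f,\qquad
Pf=(1^{\otimes(n-2)}\otimes\kappa)f,\qquad h=U-P.
$$
We have $U\Delta_nf=U\Delta_{n+1}f=f$, and $U\Delta_if=\Delta_iUf$ for
$0\leq i\leq n-1$. Hence
$$
(d_HU+Ud_H)f=\Delta_nUf.
$$
Similarly $P\Delta_if=\Delta_iPf$ for $0\leq i\leq n-2$, so these terms
cancel in $(d_HP+Pd_H)f$. What remains is
$$
\bigl\{(\Delta_n-\Delta_{n-1})Pf+P\Delta_{n-1}f\bigr\}
+P(\Delta_{n+1}-\Delta_n)f.
$$
By the first identity of (\ref{kappa}), the expression in braces is
zero. By the second, the last term is $\Delta_nUf-f$. Therefore
$(d_Hh+hd_H)f=f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{objects} and \ref{functor}, $\psi$ is a DG functor
and is bijective on objects. Consider the subcomplex
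$\TT=\HH_0\oplus Z$ of $\HH$. The map $\psi$ is the identity on
$\HH_0=\uHom(M,N)$. By Lemma \ref{words} (1), it sends $Z$ bijectively
to $\uHom(M,I\otimes N)$. Since $A=\kk\oplus I$, it restricts to an
isomorphism of complexes
$$
\TT\xrightarrow{\ \simeq\ }\uHom(M,A\otimes N).
$$

It remains to show that $\HH/\TT$ is acyclic. Let
$f=f^{(0)}+\dots+f^{(n)}$, with $f^{(i)}\in\HH_i$ and $n\geq1$, be a
homogeneous element such that $df\in\TT$. The component of $df$ in
$\HH_{n+1}$ is $d_Hf^{(n)}$, so $d_Hf^{(n)}=0$. If $n=1$, this says that
$f\in\TT$. If $n\geq2$, then $f^{(n)}=d_Hhf^{(n)}$ by
Lemma \ref{words} (2). Hence $f-d(hf^{(n)})$ lies in
$\HH_0\oplus\dots\oplus\HH_{n-1}$, and it has the same differential as
$f$. By induction on $n$ we get $f\in\TT+d\HH$, as required.
\end{proof}

\begin{remark}
Boundedness was needed only for the bijection on objects. For arbitrary
DG comodules $M,N$ over $C$, the same argument shows that
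$\psi:\HH\to\uHom(M,A\otimes N)$ is a split surjective
quasi-isomorphism, the target having the differential (\ref{dK2}). The
case $M=N=\kk$ is the bar--cobar resolution of $A$ in its unnormalized
form.
\end{remark}

\end{document}
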